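\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AJ}{{\mathcal A}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\XX}{{\overline X}}
\newcommand{\fx}{{[\overline F_X]}}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\confsys}{confsys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trace}{trace}

\numberwithin{equation}{section}

\begin{document}

\title[Loewner-type inequalities via a period determinant]
{Optimal Loewner-type inequalities and their case of equality via a
maximal period determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
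We give a short proof of the optimal systolic inequalities of Bangert,
Croke, Ivanov, and Katz for a closed Riemannian manifold of dimension
$n$ and first Betti number $b$, and of their description of the
extremal metrics.  The stable, conformal, and $L^p$-norms are treated
together.  Following an idea of D.~Lewis, we maximize the determinant
of the periods among $b$-tuples of closed 1-forms of unit $L^p$-norm.
A rank-one variation shows that the period lattice has no short
vectors, and also yields the equation governing the case of equality.
This replaces the decomposition of the John ellipsoid and the
Burago-Ivanov construction.  Nonlinear regularity theory enters only
in the conformal case of equality with $n=b$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and first statements}

The optimal generalisations of Loewner's inequality considered here
compare a Riemannian manifold $(X,g)$ with its Jacobi torus.  Such a
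comparison involves two choices:
\begin{enumerate}
\item
Which flat metric should the torus carry?
\item
Which map from $X$ to the torus should be used?
\end{enumerate}
In \cite{Gr2, IK, BCIK} these choices are made one after the other.
The metric comes from a John ellipsoid, and the map is then produced
by a construction of D.~Burago and S.~Ivanov \cite{BI94, BI95}.  We
make both choices at once, by solving a single extremal problem.

The degree $\deg(\AJ_X)$ of the Abel-Jacobi map and the systoles
$\stsys_1$ and $\confsys_1$ are recalled in Sections~\ref{degree}
and~\ref{theorems}; see \cite{CK} for background.  We write
$\lambda_1(\Lambda)$ for the length of a shortest nonzero vector of a
lattice $\Lambda\subset\R^b$.  The Hermite constant $\gamma_b$ is the
least number such that
\begin{equation}
\label{hermite}
\lambda_1(\Lambda)^b\le(\gamma_b)^{\frac b2}\vol(\R^b/\Lambda)
\end{equation}
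for all $\Lambda$.  When equality holds, the lattice and the flat torus
$\R^b/\Lambda$ are called {\em critical}.

The first inequality below is due to M.~Gromov
\cite[pp.~259--260]{Gr2}.  The second inequality and both cases of
equality are due to V.~Bangert, C.~Croke, S.~Ivanov, and M.~Katz
\cite[Theorems~1.2--1.4]{BCIK}.

\begin{theorem}
\label{stable}
If $X$ is closed and orientable, with $\dim(X)=b_1(X)=n$, then
\[
\deg(\AJ_X)\stsys_1(g)^n\le(\gamma_n)^{\frac n2}\vol_n(g).
\]
Equality holds exactly for the critical flat tori.
\end{theorem}

\begin{theorem}
\label{conformal}
Under the same hypotheses,
\[
\deg(\AJ_X)\confsys_1(g)^n\le(\gamma_n)^{\frac n2}.
\]
Equality holds exactly when $(X,g)$ is conformally diffeomorphic to a
critical flat torus.
\end{theorem}

In Section~\ref{theorems}, we state the main results of \cite{BCIK}
for all $n\ge b$, and compare our argument with the earlier ones.
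Section~\ref{periods} contains the key proposition, which is proved in
Section~\ref{variation}.  In Section~\ref{proofs}, we deduce the
inequalities and all the cases of equality except that of
Theorem~\ref{conformal}, which is treated in Section~\ref{borderline}.

\section{Degree and fibers of Abel-Jacobi maps}
\label{degree}

Throughout, $(X,g)$ is a smooth, closed, connected Riemannian manifold,
$n=\dim(X)$, $b=b_1(X)$, and $1\le b\le n$.  Let $\Gamma$ be the image
of $H_1(X,\Z)$ in $H_1(X,\R)$, let $\T^b=H_1(X,\R)/\Gamma$ be the
Jacobi torus, and let $\XX$ be the cover of $X$ with deck group
$\Gamma$.

By an {\em Abel-Jacobi map\/} we mean any smooth map $X\to\T^b$ which
induces the natural epimorphism $\pi_1(X)\to\Gamma$.  It lifts to a
$\Gamma$-equivariant, hence proper, map $\XX\to H_1(X,\R)$.  The
difference of two such lifts is $\Gamma$-invariant and thus bounded,
so the linear homotopy between them is proper.  The regular fibers of
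all these lifts therefore represent the same class
$\fx\in H_{n-b}(\XX)$.  The coefficients are $\Z$ for orientable $\XX$,
and $\Z_2$ for nonorientable $\XX$.

\begin{definition}[{\cite[p.~101]{Gr1}, \cite{BCIK}}]
The number $\deg(\AJ_X)$ is the greatest lower bound for the
$(n-b)$-volume of a cycle in the class $\fx$.
\end{definition}

For orientable $X$ with $n=b$, this is the absolute value of the usual
degree, and it is nonzero exactly when the real cuplength is $n$.  In
general, each fiber of an Abel-Jacobi map $f$ is an isometric copy of a
fiber of its lift.  Hence every regular value $y$ of $f$ satisfies
\begin{equation}
\label{fiber}
\vol_{n-b}(f^{-1}(y))\ge\deg(\AJ_X).
\end{equation}

\section{The theorems for $n\ge b$}
\label{theorems}

Given a closed 1-form $\eta$, we denote by $|\eta|_p$ its $L^p$-norm,
and by $\eta(h)$ its period on a class $h\in H_1(X,\R)$.

\begin{definition}
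For $1\le p\le\infty$, set
\[
\|h\|_p=\sup\left\{\eta(h) \mid \eta \text{ smooth and closed, }
|\eta|_p\le1\right\},
\]
and let $\sigma_p(g)$ be the least value of $\|h\|_p$ on
$\Gamma\setminus\{0\}$.
\end{definition}

Thus $\|\;\|_p$ is dual to the quotient $L^p$-norm on $H^1(X,\R)$.  One
has $\confsys_1=\sigma_n$ by definition, and $\stsys_1=\sigma_\infty$
because the stable norm is dual to the comass norm \cite{Fe}.

\begin{theorem}
\label{inequality}
For $\max\{b,2\}\le p\le\infty$, we have
\begin{equation}
\label{main}
\deg(\AJ_X)\,\sigma_p(g)^b\le(\gamma_b)^{\frac b2}
\vol_n(g)^{1-\frac bp}.
\end{equation}
\end{theorem}

\begin{theorem}
\label{equality}
Suppose in addition that $p>b$.  Then \eqref{main} is an equality if
and only if $\T^b$ has a flat metric for which
\begin{enumerate}
\item
the lattice $\Gamma$ is critical;
\item
the Abel-Jacobi map obtained by integrating harmonic 1-forms is a
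Riemannian submersion;
\item
every fiber of this map has volume $\deg(\AJ_X)$.
\end{enumerate}
In that case the submersion is harmonic, its fibers are connected
minimal submanifolds, and every harmonic 1-form on $X$ has constant
pointwise norm.
\end{theorem}

Theorem~\ref{inequality} contains Proposition~3.5 of \cite{BCIK}, its
conformal case \cite[Theorem~3.6]{BCIK}, and the stable inequality of
\cite{IK}.  Theorem~\ref{equality} with $p=n>b$ gives
\cite[Theorem~3.8]{BCIK}.  Taking $p=\infty$ and $n=b$ in the two
theorems, we obtain Theorem~\ref{stable}, since a Riemannian submersion
whose fibers are points is an isometry.

\begin{remark}
We use the numbering of the arXiv version of \cite{BCIK}.  In
Theorem~3.6 there, the exponent of the volume is printed as $n-b$.  The
statement is derived at unit volume, and rescaling gives the exponent
$\frac{n-b}{n}$ of \eqref{main}.
\end{remark}

The proof in \cite{BCIK} writes the quadratic form of the John
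ellipsoid of $\|\;\|_p$ as a weighted sum of $N\le\frac{b(b+1)}2$
squares.  It represents each term by an $L^p$-minimizing form, invokes
the H\"older regularity of these forms, integrates them to a map into
$\R^N$, and projects back to $\R^b$.  The case of equality draws on a
separate study of minimizers of constant norm and, for
Theorem~\ref{stable}, on the perfection of critical lattices.  John's
theorem also underlies the later treatment of the Burago-Ivanov
inequality in \cite{Gr3}.

Here all these steps are replaced by Proposition~\ref{key}.  The
analysis needed for Theorems~\ref{inequality} and~\ref{equality}
consists of weak compactness in $L^p$, the coarea formula, and linear
Hodge theory.  For equality in Theorem~\ref{conformal}, the proof in
\cite{BCIK} quotes two regularity theorems, one for $n$-harmonic
functions and one for conformal maps.  We keep the first and replace
the second by a short computation.

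The device of maximizing a determinant over a unit ball, and the weight
$u^{p-2}$ which it produces, come from the work of D.~Lewis
\cite{Le1, Le2} on subspaces of $L^p$ and on John's theorem.  For
$p=2$, minimizing energy jointly over maps and over flat metrics of
fixed volume is the principle by which M.~Kotani and T.~Sunada
\cite{KS} characterize Albanese maps.  For $p=b=2$, our proof reduces
to \cite[Remark~12.1]{BCIK}.  When the stable norm of a torus is
Euclidean, there is a well-known volume estimate by a wedge product of
closed forms, see \cite[Appendix~A]{MNS}.  We combine the coarea
formula with the inequality of arithmetic and geometric means as in
\cite{IK, BCIK}.  The contribution of this note is to apply Lewis's
device to the periods of closed forms.

\section{Closed $L^p$-forms and their periods}
\label{periods}

The two sides of \eqref{main} scale in the same way, so from now on we
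assume that $\vol_n(g)=1$.  In this section and the next, we fix a
finite $p\ge\max\{b,2\}$.

Let $\ZZ$ be the closure in $L^p$ of the space of smooth closed
1-forms.  By the Hodge theorem, each $h\in H_1(X,\R)$ determines a
harmonic form $\xi_h$ such that
$\eta(h)=\int_X\langle\eta,\xi_h\rangle$ for all smooth closed $\eta$.
This formula extends the periods continuously to $\ZZ$.

Fix a basis $h_1,\dots,h_b$ of $\Gamma$.  For
$\omega=(\omega_1,\dots,\omega_b)\in\ZZ^b$, put
\[
\omega(h)=(\omega_1(h),\dots,\omega_b(h))\in\R^b,
\qquad D(\omega)=\det\big(\omega_i(h_j)\big).
\]
If $D(\omega)>0$, then $\Lambda=\omega(\Gamma)$ is a lattice of
covolume $D(\omega)$, and the isomorphism $h\mapsto\omega(h)$
identifies $\T^b$ with the flat torus $\R^b/\Lambda$.  If $\omega$ is
also smooth, we get an Abel-Jacobi map
\[
f_\omega:X\to\R^b/\Lambda,\qquad
f_\omega(x)=\int_{x_0}^x\omega \mod\Lambda .
\]
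In this way $\omega$ specifies both a flat metric and a map.

Let $G=(\langle\omega_i,\omega_j\rangle)$ be the pointwise Gram matrix,
and define functions on $X$ by
\[
J_\omega=(\det G)^{1/2}=|\omega_1\wedge\dots\wedge\omega_b|,
\qquad
u_\omega=\left(\tfrac1b\trace G\right)^{1/2}.
\]
Comparing the geometric and arithmetic means of the eigenvalues of $G$,
we find that $J_\omega\le u_\omega^b$, with equality exactly where
$G=u_\omega^2\,\mathrm{Id}$.

\begin{lemma}
\label{coarea}
If $\omega\in\ZZ^b$ and $D(\omega)>0$, then
$\deg(\AJ_X)D(\omega)\le\int_XJ_\omega$.
\end{lemma}

\begin{proof}
For smooth $\omega$, the coarea formula and \eqref{fiber} give
\begin{equation}
\label{slices}
\int_XJ_\omega=\int_{\R^b/\Lambda}\vol_{n-b}(f_\omega^{-1}(y))\,dy
\ge\deg(\AJ_X)D(\omega).
\end{equation}
Since $p\ge b$, the wedge product is continuous from $\ZZ^b$ to $L^1$
by H\"older's inequality.  The general case follows by density.
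\end{proof}

\begin{proposition}
\label{key}
There is an $\omega\in\ZZ^b$ with $D(\omega)>0$ such that, writing
$u=u_\omega$, we have $\int_Xu^p=1$ and
\begin{align}
\|h\|_p&\le|\omega(h)| &&\text{for all } h\in H_1(X,\R),
\label{long}\\
d^*(u^{p-2}\omega_i)&=0 &&\text{weakly, for } i=1,\dots,b.
\label{coclosed}
\end{align}
Here $u^{p-2}=1$ if $p=2$.
\end{proposition}

\section{Proof of Proposition~\ref{key}}
\label{variation}

Give $\ZZ^b$ the norm $N(\theta)=(\int_Xu_\theta^p)^{1/p}$.  It is a
closed subspace of a reflexive $L^p$-space, so its unit ball is weakly
compact.  The function $D$ is a polynomial in finitely many continuous
linear functionals, and hence is weakly continuous.  Let $\omega$
maximize $D$ on the unit ball.  The maximum is positive by de Rham's
theorem.  Since $D$ is homogeneous of degree $b$, we have $N(\omega)=1$
and
\begin{equation}
\label{max}
D(\theta)\le D(\omega)N(\theta)^b\qquad\text{for all }\theta\in\ZZ^b.
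\end{equation}

Fix $h\in H_1(X,\R)$, and put $v=\omega(h)$ and
$\omega_v=\sum v_i\omega_i$.  Given $\eta\in\ZZ$, consider the
variation
\[
\theta_t=(\omega_1+tv_1\eta,\ \dots,\ \omega_b+tv_b\eta).
\]
Its periods are $\theta_t(k)=\omega(k+t\eta(k)h)$ for $k\in H_1(X,\R)$.
The linear map $k\mapsto k+t\eta(k)h$ has determinant $1+t\eta(h)$, so
\eqref{max} becomes
\[
1+t\eta(h)\le\left(\int_X\Big(u^2+\tfrac{2t}{b}\langle\omega_v,\eta
\rangle+\tfrac{t^2}{b}|v|^2|\eta|^2\Big)^{p/2}\right)^{b/p}.
\]
This holds for all real $t$, with equality at $t=0$.  We may
differentiate under the integral sign, since for $|t|\le1$ the
derivative of the integrand is bounded by a multiple of $(u+|\eta|)^p$.
Equating the derivatives of the two sides at $t=0$ gives
\begin{equation}
\label{euler}
\eta(h)=\int_Xu^{p-2}\langle\omega_v,\eta\rangle
\qquad\text{for all }\eta\in\ZZ.
\end{equation}

Taking $\eta$ exact, and choosing $h$ so that $v$ is the $i$-th
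coordinate vector, we obtain \eqref{coclosed}.  Taking $\eta=\omega_v$,
for arbitrary $h$, we obtain
$\int_Xu^{p-2}|\omega_v|^2=\omega_v(h)=|v|^2$.  The Cauchy-Schwarz and
H\"older inequalities, applied to \eqref{euler}, now yield
\[
\eta(h)^2\le|v|^2\int_Xu^{p-2}|\eta|^2
\le|v|^2\left(\int_Xu^p\right)^{1-\frac2p}|\eta|_p^2
=|v|^2\,|\eta|_p^2
\]
for every $\eta\in\ZZ$.  This proves \eqref{long}.\qed

\section{Proof of Theorems~\ref{inequality} and~\ref{equality}}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{inequality}]
At unit volume we have $|\eta|_{b+1}\le|\eta|_\infty$, and therefore
$\sigma_\infty\le\sigma_{b+1}$.  Thus it suffices to treat finite $p$.
Take $\omega$ from Proposition~\ref{key}, and let
$\Lambda=\omega(\Gamma)$.  By \eqref{long} and \eqref{hermite},
\begin{equation}
\label{chain1}
\sigma_p(g)^b\le\lambda_1(\Lambda)^b\le(\gamma_b)^{\frac b2}D(\omega).
\end{equation}
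By Lemma~\ref{coarea} and H\"older's inequality,
\begin{equation}
\label{chain2}
\deg(\AJ_X)D(\omega)\le\int_XJ_\omega\le\int_Xu^b
\le\left(\int_Xu^p\right)^{b/p}=1.
\end{equation}
Together these give \eqref{main}.
\end{proof}

If \eqref{main} is an equality for a finite $p$, then $\deg(\AJ_X)>0$,
and every step of \eqref{chain1} and \eqref{chain2} is an equality.  In
particular,
\begin{equation}
\label{frame}
\Lambda\text{ is critical, and }
\langle\omega_i,\omega_j\rangle=u^2\delta_{ij}
\text{ almost everywhere.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{equality}]
Suppose equality holds.  Equality for $p=\infty$ forces equality for
$p=b+1$, so we may assume that $p$ is finite.  As $p>b$, equality in
H\"older's inequality in \eqref{chain2} means that $u=1$ almost
everywhere.  Then the weakly closed forms $\omega_i$ are weakly
coclosed by \eqref{coclosed}, so they are smooth and harmonic by Weyl's
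lemma.  They are a basis of the harmonic 1-forms because
$D(\omega)\ne0$, and they are orthonormal at every point by
\eqref{frame}.  Hence all harmonic 1-forms have constant norm, and
$f_\omega$ is a harmonic Riemannian submersion onto a critical torus.
This proves (1) and (2).

Being a proper submersion, $f_\omega$ is a fiber bundle.  Its fibers
are connected, since it is surjective on fundamental groups.  Their
volume is a continuous function on the torus, bounded below by
$\deg(\AJ_X)$, so equality in \eqref{slices} gives (3).  Each fiber
thus lifts to a cycle of least volume in the class $\fx$, and is
therefore minimal.

Conversely, assume (1)--(3), and write the submersion as
$f:X\to\R^b/\Lambda$.  The coarea formula gives
$\deg(\AJ_X)\vol(\R^b/\Lambda)=1$.  For $h\in\Gamma\setminus\{0\}$, let
$v=f_*h\in\Lambda\setminus\{0\}$.  The closed form $\sum v_i\,df_i$ has
constant norm $|v|$, and its period on $h$ is $|v|^2$.  Hence
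$\|h\|_p\ge|v|$, and
\[
\deg(\AJ_X)\,\sigma_p(g)^b\ge
\frac{\lambda_1(\Lambda)^b}{\vol(\R^b/\Lambda)}=(\gamma_b)^{\frac b2}.
\]
This last argument does not use the assumption $p>b$.
\end{proof}

\section{Case $p=n=b$ and proof of Theorem~\ref{conformal}}
\label{borderline}

When $p=n=b$, the function $u$ need not be constant in the case of
equality; it will be the conformal factor.  We use the standard
regularity theorem for $n$-harmonic functions \cite{DB, To}.  The
following form of it is contained in \cite[Proposition~2.3]{LS}.

\begin{theorem}
\label{regularity}
Let $n\ge2$, and let $\varphi\in W^{1,n}_{\rm loc}$ be a weak solution
of $d^*(|d\varphi|^{n-2}d\varphi)=0$ on an open subset of a smooth
Riemannian $n$-manifold.  Then $\varphi$ is of class $C^1$, and it is
smooth where $d\varphi\ne0$.
\end{theorem}

Zeros of the conformal factor are excluded by a variant of the
classical computation behind Liouville's theorem on conformal maps.

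\begin{lemma}
\label{nozeros}
Let $n\ge3$, and let $u\ge0$ be a continuous function on $X$.  Suppose
that $U=\{u>0\}$ is nonempty, and that $u^2g$ is a smooth flat metric
on $U$.  Then $U=X$.
\end{lemma}

\begin{proof}
Let $S=\frac1{n-2}\big(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}g\big)$
be the Schouten tensor of $g$.  That of $e^{2w}g$ is
$S-\nabla^2w+dw\otimes dw-\frac12|dw|^2g$, see \cite[1.159]{Be}.  On
$U$, put $s=u^{-1/2}$ and $w=-2\log s$.  Flatness gives
\[
0=S+\frac2s\,\nabla^2s+\frac2{s^2}\left(ds\otimes ds-|ds|^2g\right).
\]
Inserting $\nabla s$ kills the last term and leaves
$d|ds|^2=-s\,S(\nabla s,\cdot)$.  Therefore the function
$E=s^2+|ds|^2$ satisfies
\[
|dE|\le C\,s\,|ds|\le CE,\qquad C=2+\max_X|S|.
\]
It follows that $E$ is bounded along every path of finite length in
$U$.  If $U\ne X$, follow a smooth path from a point of $U$ to its
first zero of $u$.  Along this path $s\to\infty$, a contradiction.
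\end{proof}

\begin{proof}[Proof of Theorem~\ref{conformal}]
For $n=1$, both sides equal $1$, and every Riemannian circle is a
critical flat torus.  Let $n\ge2$.  The inequality is
Theorem~\ref{inequality} with $p=n=b$.  Critical flat tori attain
equality by the last paragraph of Section~\ref{proofs}.  So do the
metrics conformal to them, since the $L^n$-norm of a 1-form is
conformally invariant.

Now suppose equality holds.  By \eqref{frame} we have $|\omega_i|=u$,
so \eqref{coclosed} reads $d^*(|\omega_i|^{n-2}\omega_i)=0$.  Locally
$\omega_i=d\varphi_i$ with $\varphi_i\in W^{1,n}$, as one sees by
applying the Poincar\'e inequality to primitives of smooth closed
approximations.  By Theorem~\ref{regularity}, the forms $\omega_i$ are
continuous on $X$ and smooth on the nonempty open set $U=\{u>0\}$.
There, by \eqref{frame}, the $\varphi_i$ are local coordinates and
$u^2g=\sum d\varphi_i^2$ is flat.

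If $n\ge3$, then $U=X$ by Lemma~\ref{nozeros}.  If $n=2$, then $X$ has
genus one and $\omega_1$ is harmonic.  The nonzero holomorphic
differential $\omega_1+\sqrt{-1}\,{*\omega_1}$ on a surface of genus
one has no zeros, so again $U=X$.

Thus $f_\omega:(X,u^2g)\to\R^n/\Lambda$ is a smooth local isometry of
closed manifolds, and hence a covering.  Since it is surjective on
fundamental groups, it is an isometry.  The lattice $\Lambda$ is
critical by \eqref{frame}.
\end{proof}

\end{document}
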